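\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ham}{\mathop{\mathrm{Ham}}\nolimits}
\newcommand{\vol}{\mathop{\mathrm{vol}}\nolimits}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\pr}{\mathop{\mathrm{pr}}\nolimits}
\title{Broken geodesics and Hamiltonian volume minimizing property of
the product of equators in $S^2\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof, without Floer theory, that no Hamiltonian
deformation decreases the volume of the product of equators in
$S^2\times S^2$.
\end{abstract}

\section{Introduction and main results}

In \cite{Oh}, Y.-G.\ Oh asked which minimal Lagrangian submanifolds of a
K\"ahler manifold have the least volume in their Hamiltonian isotopy class.
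Kleiner and Oh showed that $\R P^n\subset\mathbb{C}P^n$ does, by combining a
lower bound for Lagrangian intersections with integral geometry.
In 2003, Iriyeh, Ono and Sakai \cite{IOS} obtained a second example.
Let $S^2\subset\R^3$ be the unit sphere, $\omega_0$ its area form, and
$\omega=\omega_0\oplus\omega_0$.

\begin{thm}[Iriyeh--Ono--Sakai]\label{main}
Let $L=S^1\times S^1$ be a product of great circles in
$(S^2\times S^2,\omega)$. Then
$$
\vol(\rho(L))\geq\vol(L)=4\pi^2
$$
for every $\rho\in\Ham(S^2\times S^2)$.
\end{thm}

Their proof rests on two substantial results. One is the Arnold--Givental
inequality for real forms of Hermitian symmetric spaces, which Oh established
by Floer homology \cite{OhF}. The other is Howard's Poincar\'e formula
\cite{Howard}, which they evaluate by means of isotropy invariants.
The later extensions of the intersection inequality in
\cite{Frauenfelder,IST,BSWX} are also Floer theoretic.

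In this paper we shall prove Theorem \ref{main} without either result.
Apart from calculus on manifolds, we use only the Morse inequality and the
Smith inequality, both in finite dimensions. For $a,b\in S^2$ we put
$$
L_{a,b}=\{(x,y)\in S^2\times S^2 \mid x\perp a,\ y\perp b\}.
$$
We keep the scheme of Kleiner and Oh, and prove both of its ingredients
directly.

\begin{thm}\label{four}
Let $L$ and $\rho$ be as in Theorem \ref{main}. If $\rho(L)$ is transverse to
$L_{a,b}$, then $\sharp(\rho(L)\cap L_{a,b})\geq4$.
\end{thm}

\begin{pro}\label{crofton}
A closed surface $\Sigma\subset S^2\times S^2$ is transverse to $L_{a,b}$ for
almost all $(a,b)$, and
$$
\int_{S^2\times S^2}\sharp(\Sigma\cap L_{a,b})\,da\,db\leq16\vol(\Sigma).
$$
\end{pro}

Both statements are known. Theorem \ref{four} is a case of Oh's theorem, and
for Lagrangian $\Sigma$ Proposition \ref{crofton} is the upper bound in
\cite[Proposition 4]{IOS}. Our contribution is the proof of Theorem
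\ref{four}, which we have not found in the literature. Its idea is as follows.
We view $S^2\times S^2$ as the space of oriented geodesics of $SO(3)$, and
encode $\rho$ in a function $F$ on a manifold of broken geodesics with $N$
edges. Since the geodesic flow is periodic, each intersection point gives an
arithmetic progression of critical points. The function $F$ differs from the
function $F_0$ of the identity map by an amount independent of $N$. Moreover
$F_0$ is a perfect Morse function, with four such progressions. Letting
$N\to\infty$, we see that $F$ must have at least four as well.

The closest earlier work known to us is that of Tamarkin \cite{Tamarkin}.
He transferred non-displaceability problems in complex projective space to
the cotangent bundle of the special unitary group, and solved them there by
microlocal sheaf theory. Our passage to $T^*SO(3)$ is a version of his
correspondence. Broken geodesics for Hamiltonian systems are due to Chaperon
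\cite{Chaperon}, and the use of generating functions together with a periodic
flow to Givental \cite{Givental}. Counting geodesics by the growth of homology
goes back to Morse and Gromov \cite{Gromov}, and proving perfectness by an
involution follows Duistermaat \cite{Duistermaat}. The function $S$ of
Section 3 is a familiar discrete Lagrangian for the spherical top
(cf.\ \cite{BS}).

\section{Morse inequality and Smith inequality}

We recall the two classical facts that will be needed. Homology has
coefficients in $\mathbb{Z}/2\mathbb{Z}$, and $H_*$ denotes the sum over all
degrees. Let $f$ be a smooth function on a manifold $U$ such that all the sets
$\{f\leq t\}$ are compact. We put
$$
\beta_f(t)=\mathrm{rank}\bigl(H_*(\{f\leq t\})\to H_*(U)\bigr).
$$

\begin{thm}[Morse]\label{morse}
Let $s<t$ be regular values of $f$. If $f$ has $m$ critical points in
$\{s<f<t\}$, all nondegenerate, then $\beta_f(t)-\beta_f(s)\leq m$.
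\end{thm}

Indeed, up to homotopy $\{f\leq t\}$ is obtained from $\{f\leq s\}$ by
attaching $m$ cells \cite[\S3]{Milnor}, and each cell raises the rank by at
most one.

\begin{thm}[Smith]\label{smith}
Let $\sigma$ be a smooth involution of a compact manifold $K$, possibly with
boundary, and $K^\sigma$ its fixed point set. Then
$\dim H_*(K^\sigma)\leq\dim H_*(K)$.
\end{thm}

See \cite[Chapter III]{Bredon}. The inequality is read off from the homology
sequence of
$$
0\to(1+\sigma)C_*(K)\oplus C_*(K^\sigma)\to C_*(K)\to(1+\sigma)C_*(K)\to0,
$$
where $C_*$ denotes the chains of a sufficiently subdivided invariant
triangulation.

\section{Generating functions on $SO(3)$}

In this section we lift a Hamiltonian isotopy of $S^2\times S^2$ to
$T^*SO(3)$ and describe the lift by generating functions.

Let $G=SO(3)$. We identify $A\in\R^3$ with the skew-symmetric map
$\hat A=A\times\,\cdot\,$. Then $T^*G=G\times\R^3$, with Liouville form
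$\lambda=\langle p,q^{-1}dq\rangle$ and projection $\pr(q,p)=q$.
Put $r=|p|$, $Y=G\times S^2$ and $\alpha=\lambda|_Y$. Off the zero section we
write points of $T^*G$ as $(r,\xi)\in(0,\infty)\times Y$, so that
$\lambda=r\alpha$. The geodesic flow
$$
g_t(q,u)=(q\exp(t\hat u),u)
$$
is a free action of $\R/2\pi\mathbb{Z}$ on $Y$. Its generator $R$ satisfies
$\alpha(R)=1$, and its orbits are the fibers of
$$
\mu:Y\to S^2\times S^2,\qquad \mu(q,u)=(u,-qu).
$$
We have
\begin{equation}\label{curv}
d\alpha=\mu^*\omega.
\end{equation}
To see this, take tangent vectors $(q\hat A,v)$ and $(q\hat B,w)$ at $(q,u)$.
The Maurer--Cartan equation shows that $d\alpha$ has the value
$\langle v,B\rangle-\langle w,A\rangle-\langle u,A\times B\rangle$ on them.
The value of $\mu^*\omega$ is
$$
\langle u,v\times w\rangle-\langle u,(A\times u+v)\times(B\times u+w)\rangle,
$$
which expands to the same expression. In particular $R$ is the Reeb field of
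$\alpha$, and $g_t^*\alpha=\alpha$.

The circle $C_{a,b}=\{q\in G\mid qa=b\}$ has unit conormal bundle
$$
\Lambda_{a,b}=\{(q,u)\in Y\mid qa=b,\ u\perp a\},
$$
on which $\alpha$ vanishes. A rotation is determined by the images of two
orthonormal vectors, and any orthonormal pair can occur. Hence
\begin{equation}\label{lift}
\mu:\Lambda_{a,b}\to L_{a,b}\quad\mbox{is a diffeomorphism.}
\end{equation}

Next we discretize the geodesic flow. The Cayley transform
$(I+\hat p)(I-\hat p)^{-1}$ is the rotation about $p$ through the angle
$\theta(r)=2\arctan r$. It maps $\R^3$ diffeomorphically onto the set of
rotations other than half-turns. We define
$$
\tau(q,p)=\bigl(q(I+\hat p)(I-\hat p)^{-1},p\bigr),
$$
so that $\tau(r,\xi)=(r,g_{\theta(r)}\xi)$ for $r>0$. Then
\begin{equation}\label{tau}
\tau^*\lambda-\lambda=r\,d\theta=d\log(1+r^2),
\end{equation}
and $E(z)=(\pr z,\pr\tau(z))$ is a diffeomorphism from $T^*G$ onto
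$$
W=\{(q,q')\in G\times G\mid 1+\tr(q^{-1}q')>0\}.
$$
The function
$$
S(q,q')=\log\frac{4}{1+\tr(q^{-1}q')}
$$
on $W$ is nonnegative and proper, and $S\circ E=\log(1+r^2)$.

Now let $\rho=\rho_1$, where $\rho_t$ is the flow of $X_t$ and
$\iota_{X_t}\omega=-dh_t$. We regard $h_t$ also as a function on $Y$.
Let $V_t$ be the vector field on $Y$ with $d\mu(V_t)=X_t$ and
$\alpha(V_t)=h_t$. By (\ref{curv}) and Cartan's formula,
$\mathcal{L}_{V_t}\alpha=0$. Thus the flow $\Phi_t$ of $V_t$ covers $\rho_t$,
preserves $\alpha$, and therefore commutes with the geodesic flow.

Choose $\chi\in C_c^\infty(0,\infty)$ with $\chi=1$ on $[1,2]$. The Hamiltonian
$r\chi(r)h_t$ on $T^*G$ has the vector field
$$
Z_t=\chi(r)V_t+r\chi'(r)h_tR,\qquad\mbox{and}\qquad
\mathcal{L}_{Z_t}\lambda=d\bigl(r^2\chi'(r)h_t\bigr).
$$
Its flow $\varphi_t$ is compactly supported and preserves $r$. For $1<r<2$ it
is given by $\varphi_t(r,\xi)=(r,\Phi_t\xi)$. For an integer $k\geq1$ we put
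$$
\Psi_j=\varphi_{j/k}\circ\varphi_{(j-1)/k}^{-1}\quad(1\leq j\leq k),
\qquad \Psi_j=\mathrm{id}\quad(j>k).
$$
Then $\Psi_j^*\lambda-\lambda=df_j$, where $f_j$ has compact support and
$f_j=0$ for $j>k$.

\begin{lem}\label{gen}
If $k$ is large, then each map $E_j(z)=(\pr z,\pr\tau\Psi_j(z))$ is a
diffeomorphism from $T^*G$ onto $W$. The function $S_j$ on $W$ defined by
$$
S_j\circ E_j=\log(1+r^2)+f_j
$$
equals $S$ outside a compact set, and its two partial differentials at
$E_j(z)$ are the covectors $-z$ and $\tau\Psi_j(z)$.
\end{lem}

\noindent{\em Proof.}
The maps $E_j$ agree with $E$ outside a fixed compact set, and they are
$C^1$-close to $E$, uniformly in $j$, when $k$ is large. Hence they are
diffeomorphisms onto $W$, and $S_j=S$ outside a compact set. Since $\Psi_j$
preserves $r$, (\ref{tau}) gives
$$
E_j^*dS_j=d\log(1+r^2)+df_j=(\tau\Psi_j)^*\lambda-\lambda,
$$
which is the last assertion. \hfill\qed

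\vspace{12pt}
We fix such a $k$. Since $S_j=S$ for $j>k$, we can also fix a constant $c$ with
\begin{equation}\label{const}
\sum_{j\geq1}\bigl(\sup|S_j-S|+\sup|f_j|\bigr)<c.
\end{equation}

\section{Intersection inequality for products of great circles}

In this section we prove Theorem \ref{four}. The group $G\times G$ acts by
Hamiltonian diffeomorphisms, and it permutes the tori $L_{a,b}$ transitively.
Composing $\rho$ with such maps on both sides, we may assume that the two tori
in the theorem are
$$
L=L_{e_1,e_1},\qquad L'=L_{e_2,e},\qquad\mbox{where }\ e=(e_1+e_2)/\sqrt2.
$$
We write $C,C'$ for the corresponding circles in $G$, $\nu,\nu'$ for their
conormal bundles, and $\Lambda,\Lambda'$ for their unit conormal bundles.
The circles are disjoint, since $e$ is not orthogonal to $e_1$. The tori $L$
and $L'$ meet transversally at the four points $(\pm e_3,\pm e_3)$.
We assume that $\rho(L)$ is transverse to $L'$, and put
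$n=\sharp(\rho(L)\cap L')$.

For $N\geq k$ we consider the manifold of broken geodesics
$$
U=\{(q_0,\dots,q_N)\in C\times G^{N-1}\times C'\mid
(q_{j-1},q_j)\in W\mbox{ for all }j\}
$$
and the functions
$$
F=\sum_{j=1}^NS_j(q_{j-1},q_j),\qquad F_0=\sum_{j=1}^NS(q_{j-1},q_j).
$$
By (\ref{const}) we have $|F-F_0|<c$, where $c$ does not depend on $N$.
The sublevel sets of $F_0$ are compact, and hence so are those of $F$.

Given a point of $U$, put $z_{j-1}=E_j^{-1}(q_{j-1},q_j)$ and
$z_j'=\tau\Psi_j(z_{j-1})$ for $1\leq j\leq N$. By Lemma \ref{gen}, the
components of $dF$ are
\begin{equation}\label{dF}
-z_0|_{TC},\qquad z_j'-z_j\quad(0<j<N),\qquad z_N'|_{TC'}.
\end{equation}
Therefore the critical points of $F$ correspond bijectively to the covectors
$z_0\in\nu$ with $\psi(z_0)\in\nu'$, where
$\psi=\tau\Psi_N\circ\cdots\circ\tau\Psi_1$. At a critical point all the $z_j$
have the same length $r$, which we call its {\em speed}. The critical value is
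$N\log(1+r^2)+\sum_jf_j(z_{j-1})$, so that
\begin{equation}\label{value}
|F-N\log(1+r^2)|<c.
\end{equation}
Taking $h_t=0$, we get the same description for $F_0$, with $\psi=\tau^N$ and
critical value exactly $N\log(1+r^2)$.

\begin{lem}\label{count}
Let $J\subset(1,2)$ be an open interval. The critical points of $F$ with speed
in $J$ are nondegenerate, and their number differs from
$nN|\theta(J)|/2\pi$ by at most $n$. The same holds for $F_0$, with $4$ in
place of $n$, for every open interval $J\subset(0,\infty)$.
\end{lem}

\noindent{\em Proof.}
For $r\in J$ the maps $\Psi_j$ commute with $\tau$, and so
$$
\psi(r,\xi)=(r,g_{N\theta(r)}\Phi_1\xi).
$$
Thus we have to count the pairs $(r,\xi)\in J\times\Lambda$ with
$g_{N\theta(r)}\Phi_1\xi\in\Lambda'$. Applying $\mu$, we find that
$\rho(\mu(\xi))\in L'$. By (\ref{lift}) exactly $n$ points $\xi\in\Lambda$
satisfy this condition, and for each of them the orbit of $\Phi_1\xi$ meets
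$\Lambda'$ exactly once. The remaining condition therefore prescribes
$N\theta(r)$ modulo $2\pi$. This gives the count.

Differentiating (\ref{dF}), we see that a null vector of the Hessian satisfies
$\dot z_j=d(\tau\Psi_j)\dot z_{j-1}$ for $0<j<N$, with $\dot z_0$ tangent to
$\nu$ and $d\psi(\dot z_0)$ tangent to $\nu'$. So it is determined by
$\dot z_0=(\dot r,\dot\xi)$, and we have $\dot\xi\in T\Lambda$ and
$$
d(g_{N\theta(r)}\Phi_1)\dot\xi+N\theta'(r)\dot r\,R\in T\Lambda'.
$$
Applying $\alpha$ gives $\dot r=0$. Applying $d\mu$ gives
$d\rho(d\mu(\dot\xi))\in TL'$. Hence $d\mu(\dot\xi)=0$ by transversality, and
$\dot\xi=0$ by (\ref{lift}).

For $F_0$ the formula for $\psi$ holds for all $r>0$, with
$\Phi_1=\mathrm{id}$, and the same argument applies. \hfill\qed

\begin{lem}\label{perfect}
For every regular value $t$ of $F_0$, the rank $\beta_{F_0}(t)$ equals the
number $m(t)$ of critical points in $\{F_0<t\}$.
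\end{lem}

\noindent{\em Proof.}
No critical point has speed $0$, because $C\cap C'=\emptyset$. As
$0<\theta<\pi$, Lemma \ref{count} shows that $F_0$ is a Morse function with a
finite number $m$ of critical points. Take $T>t$ above all critical values.
Then $K=\{F_0\leq T\}$ is a deformation retract of $U$, so that
$\beta_{F_0}(T)=\dim H_*(K)$.

Conjugation by $\mathrm{diag}(-1,-1,1)$ preserves $C$, $C'$ and $S$. It
therefore defines an involution $\sigma$ of $K$. The fixed points of $\sigma$
are the broken geodesics in $K$ with all vertices in the subgroup
$$
O=\{q\in G\mid qe_3=\pm e_3\}.
$$
An element of $O$ which reverses $e_3$ is a half-turn. So on $K^\sigma$ we can
write $q_{j-1}^{-1}q_j=\exp(t_j\hat e_3)$ with continuous functions
$t_j\in(-\pi,\pi)$. Since $C\cap O$ and $C'\cap O$ are finite, $q_0$ and
$t_1+\cdots+t_N$ are locally constant on $K^\sigma$.

A critical point of $F_0$ has the form $q_j=q_0\exp(j\theta(r)\hat u)$ with
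$(u,-q_0u)\in L\cap L'$, that is, $u=\pm e_3$ and $q_0\in O$. Hence it lies in
$K^\sigma$. All its $t_j$ are equal, so it is determined by $q_0$ and
$t_1+\cdots+t_N$. Thus distinct critical points lie in distinct components of
$K^\sigma$, and Theorem \ref{smith} gives $\beta_{F_0}(T)\geq m$.
On the other hand, Theorem \ref{morse} gives
$$
\beta_{F_0}(t)\leq m(t),\qquad \beta_{F_0}(T)-\beta_{F_0}(t)\leq m-m(t).
$$
Consequently both are equalities. \hfill\qed

\vspace{12pt}
\noindent{\em Proof of Theorem \ref{four}.}
Let $N$ be large, and put $\delta=\theta(2)-\theta(1)>0$. By Sard's theorem we
can choose regular values $s<t$ of $F$ with
$$
0\leq s-(N\log2+c)\leq1,\qquad 0\leq(N\log5-c)-t\leq1,
$$
such that $s+c$ and $t-c$ are regular values of $F_0$. By (\ref{value}), every
critical point in $\{s<F<t\}$ has speed in $(1,2)$. Since $|F-F_0|<c$, we have
$$
\{F_0\leq t-c\}\subset\{F\leq t\},\qquad\{F\leq s\}\subset\{F_0\leq s+c\}.
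$$
Lemma \ref{count}, Theorem \ref{morse} and Lemma \ref{perfect} now yield
\begin{eqnarray*}
n\Bigl(\frac{N\delta}{2\pi}+1\Bigr)
&\geq&\beta_F(t)-\beta_F(s)\\
&\geq&\beta_{F_0}(t-c)-\beta_{F_0}(s+c)\\
&=&m(t-c)-m(s+c).
\end{eqnarray*}
The last expression counts the critical points of $F_0$ whose speed satisfies
$s+c<N\log(1+r^2)<t-c$. This condition defines an interval whose endpoints
tend to $1$ and $2$ as $N\to\infty$, because $c$ is independent of $N$.
By Lemma \ref{count} the number of these points is $4N\delta/2\pi+o(N)$.
Dividing by $N$ and letting $N\to\infty$, we obtain $n\geq4$. \hfill\qed

\section{Proof of the main theorem}

\noindent{\em Proof of Proposition \ref{crofton}.}
Consider the torus bundle
$$
\Xi=\{(x,y,a,b)\in\Sigma\times S^2\times S^2\mid a\perp x,\ b\perp y\}
$$
over $\Sigma$. We give it the area measure of $\Sigma$ times the arc length
measures of the two circles in the fiber. The fiber of the projection
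$P:\Xi\to S^2\times S^2$, $P(x,y,a,b)=(a,b)$, is a copy of
$\Sigma\cap L_{a,b}$.

Let $(v_1,w_1),(v_2,w_2)$ be an orthonormal basis of $T_{(x,y)}\Sigma$.
Along the two circles, $a$ and $b$ move with unit speed, orthogonally to $x$
and $y$ respectively. Along any lift of $(v_i,w_i)$ we have
$\langle\dot a,x\rangle=-\langle a,v_i\rangle$ and
$\langle\dot b,y\rangle=-\langle b,w_i\rangle$. So $dP$ is block triangular,
and its absolute Jacobian is
$$
|\langle a,v_1\rangle\langle b,w_2\rangle
-\langle a,v_2\rangle\langle b,w_1\rangle|.
$$
This is nonzero exactly when $\Sigma$ is transverse to $L_{a,b}$ at $(x,y)$.
The first assertion now follows from Sard's theorem.

For a vector $v$ in a plane, the integral of $|\langle a,v\rangle|$ over the
unit circle of that plane is $4|v|$. By the triangle and Cauchy--Schwarz
inequalities, the integral of the Jacobian over the torus above $(x,y)$ is
therefore at most
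$$
16(|v_1||w_2|+|w_1||v_2|)
\leq16\sqrt{|v_1|^2+|w_1|^2}\sqrt{|v_2|^2+|w_2|^2}=16.
$$
The area formula for $P$ gives the second assertion. \hfill\qed

\vspace{12pt}
\noindent{\em Proof of Theorem \ref{main}.}
Applying Proposition \ref{crofton} to $\Sigma=\rho(L)$ and then Theorem
\ref{four}, we get
$$
16\vol(\rho(L))\geq\int_{S^2\times S^2}\sharp(\rho(L)\cap L_{a,b})\,da\,db
\geq4\,(4\pi)^2.
$$
Hence $\vol(\rho(L))\geq4\pi^2=\vol(L)$. \hfill\qed

\begin{thebibliography}{99}

\bibitem{BSWX} S.~Bai, E.~Shelukhin, Y.~Wang and G.~Xu,
{\em A proof of the Arnold--Givental conjecture}, arXiv:2608.27242.

\bibitem{BS} A.~I.~Bobenko and Yu.~B.~Suris,
{\em Discrete time Lagrangian mechanics on Lie groups, with an application to
the Lagrange top}, Comm.\ Math.\ Phys.\ {\bf 204} (1999), 147--188.

\bibitem{Bredon} G.~E.~Bredon,
{\em Introduction to Compact Transformation Groups}, Academic Press, 1972.

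\bibitem{Chaperon} M.~Chaperon,
{\em Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les syst\`emes
hamiltoniens}, C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ I {\bf 298} (1984), 293--296.

\bibitem{Duistermaat} J.~J.~Duistermaat,
{\em Convexity and tightness for restrictions of Hamiltonian functions to fixed
point sets of an antisymplectic involution}, Trans.\ Amer.\ Math.\ Soc.\
{\bf 275} (1983), 417--429.

\bibitem{Frauenfelder} U.~Frauenfelder,
{\em The Arnold--Givental conjecture and moment Floer homology},
Int.\ Math.\ Res.\ Not.\ (2004), 2179--2269.

\bibitem{Givental} A.~B.~Givental,
{\em Nonlinear generalization of the Maslov index}, Theory of Singularities and
its Applications, Adv.\ Soviet Math.\ {\bf 1} (1990), 71--103.

\bibitem{Gromov} M.~Gromov,
{\em Homotopical effects of dilatation}, J.\ Differential Geom.\ {\bf 13}
(1978), 303--310.

\bibitem{Howard} R.~Howard,
{\em The kinematic formula in Riemannian homogeneous spaces},
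Mem.\ Amer.\ Math.\ Soc.\ {\bf 106} (1993), no.~509.

\bibitem{IOS} H.~Iriyeh, H.~Ono and T.~Sakai,
{\em Integral geometry and Hamiltonian volume minimizing property of a totally
geodesic Lagrangian torus in $S^2\times S^2$}, arXiv:math/0310432.

\bibitem{IST} H.~Iriyeh, T.~Sakai and H.~Tasaki,
{\em Lagrangian Floer homology of a pair of real forms in Hermitian symmetric
spaces of compact type}, arXiv:1108.0260.

\bibitem{Milnor} J.~Milnor,
{\em Morse Theory}, Ann.\ of Math.\ Studies {\bf 51}, Princeton Univ.\ Press,
1963.

\bibitem{Oh} Y.-G.~Oh,
{\em Second variation and stabilities of minimal Lagrangian submanifolds in
K\"ahler manifolds}, Invent.\ Math.\ {\bf 101} (1990), 501--519.

\bibitem{OhF} Y.-G.~Oh,
{\em Floer cohomology of Lagrangian intersections and pseudo-holomorphic
disks}, I and II, Comm.\ Pure Appl.\ Math.\ {\bf 46} (1993), 949--1012;
III, The Floer Memorial Volume, Birkh\"auser, 1995, 555--573.

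\bibitem{Tamarkin} D.~Tamarkin,
{\em Microlocal condition for non-displaceability}, arXiv:0809.1584.

\end{thebibliography}

\end{document}
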